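# Quenched homogenization of degenerate locally stationary diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rhodes proved a homogenization theorem for diffusions with locally stationary, possibly degenerate coefficients, after averaging over both the environment and the starting point. We remove both averages under the same hypotheses. The diffusion need not be reversible, and its diffusion matrix may be singular everywhere. In the stationary case this gives a quenched invariance principle for bounded smooth coefficients in every dimension, with no ellipticity, inverse-moment or mixing assumption.

## 1. Setting and results

Let $(\Omega,\mu)$ be a probability space, with expectation $\mathbb M$, carrying a measurable measure-preserving action $(\tau_z)_{z\in\mathbb R^d}$. Let $\sigma,H:\Omega\times\mathbb R^d\to\mathbb R^{d\times d}$ and $s:\Omega\to\mathbb R^{d\times d}$ be measurable, with $H$ antisymmetric, and put $a=\sigma\sigma^T$. We write $\partial$ for the Euclidean gradient. Let $P_x^{\varepsilon,\omega}$ be the law on $C([0,\infty);\mathbb R^d)$ of the diffusion started at $x$ with generator
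$$
L^{\varepsilon,\omega}f=\tfrac12e^{2V}\operatorname{div}\big(e^{-2V}(a+H)(\tau_{x/\varepsilon}\omega,x)\,\partial f\big).
$$

**(A1) Regularity.** The fields $\sigma(\tau_z\omega,y)$, $H(\tau_z\omega,y)$ and $s(\tau_z\omega)$ are $C^2$ in $(z,y)$. They and their derivatives up to order two are bounded uniformly in $\omega$. The function $V$ is $C^3$, with bounded derivatives of orders one to three.

**(A2) Control.** We have $\frac12(a+H)=s\,m\,s^T$ for a measurable matrix $m(\omega,y)$ with $\zeta\cdot m\zeta\ge\Lambda^{-1}|\zeta|^2$ and $\|m(\omega,\cdot)\|_{C^{2,1}}\le\Lambda$.

Let $\mathbb H$ consist of those $u\in L^2(\mu)$ for which there is $\nabla u\in L^2(\mu;\mathbb R^d)$ with
$$s(\tau_z\omega)^T\partial_z\,u(\tau_z\omega)=\nabla u(\tau_z\omega)$$
in distributions, for almost every $\omega$. By Friedrichs' commutator lemma, the space $\mathcal C$ spanned by bounded functions mollified along the action is dense in $\mathbb H$. So the usual product, chain and truncation rules hold. We write $\nabla^*$ for the adjoint of $\nabla$.

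**(A3) Ergodicity.** If $u\in\mathbb H$ and $\nabla u=0$, then $u$ is constant.

These conditions follow from the assumptions of Rhodes [R1], with $s=\tilde\sigma$. Only (A2) needs comment. If $g$ is symmetric or antisymmetric and $(gg^T)^{1/2}\le Mss^T$, then $|\zeta\cdot g\zeta'|\le M|s^T\zeta||s^T\zeta'|$. Hence one can take $m=\frac12s^+(a+H)(s^+)^T+I-s^+s$, where $s^+$ is the pseudoinverse. We need neither boundedness of $V$ nor integrability of $e^{-2V}$.

By Lax–Milgram, there is a unique $\xi_i(\cdot,y)$ in the $L^2$-closure of $\nabla\mathbb H$ with $\nabla^*m(s^Te_i+\xi_i)=0$. Set
$$
\bar m(y)e_i=\mathbb M\big[s\,m(s^Te_i+\xi_i)(\cdot,y)\big],\qquad
\bar Lf=e^{2V}\operatorname{div}(e^{-2V}\bar m\,\partial f).
$$
In the notation of [R1], $2\bar m=\bar A+\bar H$. The matrix $\bar m$ is bounded in $C^{2,1}$ and has nonnegative symmetric part. That part therefore has a Lipschitz square root [SV, Theorem 5.2.3], and the martingale problem for $\bar L$ is well posed. Its solution $\bar P_x$ depends continuously on $x$.

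### Previous results

Rhodes [R1] proved that $\mathbb M\int P_x^{\varepsilon,\omega}e^{-2V(x)}dx$ converges to $\int\bar P_xe^{-2V(x)}dx$. This extended the elliptic results of [OS, R2]. I know of no stronger result for this model.

More is known for stationary coefficients. For reversible models, convergence in probability over the environment goes back to Kipnis and Varadhan [KV]. In general it does not imply almost sure convergence [BBT]. Almost sure results in general ergodic environments require more:

- Osada [O] and Fannjiang–Komorowski [FK] assume uniform ellipticity.
- Chiarini and Deuschel [CD] treat $H=0$ under moment conditions. For bounded $a$, they need $\mathbb M|a^{-1}|^r<\infty$ for some $r>d/2$.
- For bounded lattice conductances, Bella and Schäffner [BS] need an inverse moment of order $r>(d-1)/2$ when $d\ge3$.
- The abstract theorems of [DL, CP] need quantitative decay assumptions.

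First moments of the coefficients and their inverses suffice on $\mathbb Z^2$ [B] and in periodic media [BM]. They are conjectured to suffice in general [CD, A]. For nonreversible walks under such weak assumptions, Tóth [T] recently obtained convergence in probability.

### New results

Let $Q^\varepsilon_{\omega,x}=P_x^{\varepsilon,\tau_{-x/\varepsilon}\omega}$. This is the law of the diffusion that starts at $x$ and initially sees the environment $\omega$. Let $\operatorname{dist}$ be the bounded-Lipschitz distance between laws on path space.

**Theorem 1.** *Assume (A1)–(A3). For almost every $\omega$ and every $\rho<\infty$,*
$$
\lim_{\varepsilon\to0}\ \sup_{|x|\le\rho}\operatorname{dist}(Q^\varepsilon_{\omega,x},\bar P_x)=0 .
$$

**Corollary 2.** *Assume (A1)–(A3).*

1. *Almost surely, $P_0^{\varepsilon,\omega}\to\bar P_0$. In particular, for stationary coefficients and $V=0$, the quenched invariance principle holds with covariance $\bar m+\bar m^T$.*
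2. *For every $x$, $P_x^{\varepsilon,\omega}\to\bar P_x$ in $\mu$-probability. Hence annealed convergence holds for every initial law, which includes the theorem of [R1].*
3. *Almost surely, quenched convergence holds simultaneously for all absolutely continuous initial laws.*

Part 1 proves the first-moment conjecture for diffusions with bounded smooth coefficients, and shows that the inverse moment is not needed for convergence. As in [R1], the limit may be degenerate. Unbounded coefficients and lattice models are not treated here.

The recentring in Theorem 1 is necessary. On $\Omega=\mathbb R^2/\mathbb Z^2$, take $H=V=0$ and $\sigma=s=\varsigma I$, where $\varsigma$ is smooth and vanishes exactly on $\{0\}\times[0,\frac12]$. Then (A1)–(A3) hold, and $\bar m_{11}>0$ because a horizontal strip avoids the segment. For $x=(1,\sqrt2)$ and any $\omega$, the point $\omega+x/\varepsilon$ lies on the segment for arbitrarily small $\varepsilon$. For those $\varepsilon$ the diffusion does not move.

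### Method

We use the resolvent correctors of [KV, R1]. Section 2 shows that they are large at only a few dyadic scales. Its halving step is borrowed from the Gurarii–James estimate for bases in uniformly convex spaces [GG, J]. Sections 3 and 4 turn bounds that are summable over scales into pointwise statements, using a norm modelled on Maz'ya's trace inequalities [M]. Section 5 treats the flux, and Section 6 the slow variable. Section 7 concludes by the perturbed test function method [EK].

Until Section 7, $\varepsilon=2^{-n}$ with $n\ge0$. Constants never depend on $n$.

## 2. The correctors are large at few scales

On functions of $\omega$, put $\nabla_n=2^n\nabla$. For fixed $y$, define $w_n^i(\cdot,y)\in\mathbb H$ and the flux matrix $\Phi_n(\cdot,y)$ by
$$
w_n^i+\nabla_n^*\,m(s^Te_i+\nabla_nw_n^i)=0,\qquad
\Phi_ne_i=s\,m(s^Te_i+\nabla_nw_n^i). \tag{1}
$$
By (A2) and smoothness of operator inversion, $y\mapsto w_n^i(\cdot,y)\in\mathbb H$ is $C^{2,1}$. Write $w_n=(w_n^i)_{i\le d}$.

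**Proposition 3.** *There are $q\ge2$ and $C$ such that, for all $y$,*
$$\sum_n\mathbb M\big[(|w_n(\cdot,y)|\wedge1)^q\big]\le C.$$

*Proof.* Fix $y$ and $i$, and drop them from the notation. Put $\theta=ms^Te_i$ and
$$\mathfrak a_n(u,\phi)=\mathbb M[u\phi+m\nabla_nu\cdot\nabla_n\phi].$$
Then $\mathfrak a_n(w_n,\phi)=-\mathbb M[\theta\cdot\nabla_n\phi]$. Fix $n_*$ and set $\mathfrak M(\delta)=\sum_{n\le n_*}\mu(w_n>\delta)$. We prove that $\mathfrak M(\delta)\le C\delta^{-q'}$ for $0<\delta\le1$, uniformly in $n_*$. The same argument applies to $-w_n$, so the proposition follows with $q=q'+1$.

*Step 1: test functions.* Put
$$\lambda_n=\delta^{-2}\mu(w_n>\delta),\qquad t_n=1\wedge\delta^{-1}(w_n-\delta)_+ .$$
Testing with $(w_n-\delta)_+$ gives $\|\nabla_n(w_n-\delta)_+\|_2^2\le C\mu(w_n>\delta)$. Hence $\|\nabla_nt_n\|_2^2\le C\lambda_n$. For the same reason, the closed convex set
$$
\mathcal K_n=\{\phi\in\mathbb H:\ \phi\le0\text{ on }\{w_n\le2\delta\},\ \ \phi\ge1\text{ on }\{w_n>3\delta\}\}
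$$
contains an element with $\mathfrak a_n(\phi,\phi)\le C\lambda_n$, namely $1\wedge\delta^{-1}(w_n-2\delta)_+$.

By Stampacchia's theorem there is $h_n\in\mathcal K_n$ with $\mathfrak a_n(\phi-h_n,h_n)\ge0$ for all $\phi\in\mathcal K_n$. Thus $\mathfrak a_n(h_n,h_n)\le C\lambda_n$. The choices $\phi=(h_n)_+$ and $\phi=h_n\wedge1$ give $0\le h_n\le1$. In particular, $h_n$ and $\nabla h_n$ vanish on $\{w_n\le2\delta\}$.

Moreover, $\mathfrak a_n(\psi,h_n)\ge0$ whenever $\psi\le0$ on $\{w_n\le2\delta\}$ and $\psi\ge0$ on $\{w_n>3\delta\}$. Take first $\psi=w_n-2\delta$, and then $\psi=2h_n-1\pm\phi$ with $|\phi|\le1$. We obtain
$$
-\mathbb M[\theta\cdot\nabla_nh_n]\ge2\delta\,\mu(w_n>3\delta), \tag{2}
$$
$$
|\mathbb M[m\nabla_n\phi\cdot\nabla_nh_n]|\le C\lambda_n\|\phi\|_\infty\qquad(\phi\in\mathbb H\cap L^\infty). \tag{3}
$$

*Step 2: counting scales from the top.* Let $K\ge2$ be a power of two and let $N=2\log_2K$. In Steps 2–4, scales range over one residue class modulo $N$ in $\{0,\dots,n_*\}$. Put $\lambda=\sum_n\lambda_n$. For integers $k\ge0$, define
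$$
\Sigma_n=\sum_{n'>n}t_{n'},\qquad c_{k,n}=(1-|\Sigma_n-k|)_+,
$$
$$
Y_k=\sum_nc_{k,n}\nabla_nh_n,\qquad Z_k=\sum_nc_{k,n}2^nh_n .
$$
Then $\sum_kc_{k,n}=1$ and $\sum_k|\nabla c_{k,n}|\le2|\nabla\Sigma_n|$. Since $\nabla_nt_{n'}=2^{n-n'}\nabla_{n'}t_{n'}$, Young's convolution inequality gives
$$
\sum_n\|\nabla_n\Sigma_n\|_2^2\le C4^{-N}\lambda. \tag{4}
$$
If $w_n(\omega)>2\delta$, then $\Sigma_{n'}(\omega)\ge\Sigma_n(\omega)+1$ for all $n'<n$. So, for given $\omega$ and $k$, at most two scales satisfy both $w_n>2\delta$ and $c_{k,n}\ne0$. Also $\nabla c_{k,n}=0$ almost everywhere on $\{c_{k,n}=0\}$, and $\nabla Z_k-Y_k=\sum_nh_n\nabla_nc_{k,n}$. Therefore
$$
\sum_k\|Y_k\|_2^2\le C\lambda,\qquad \sum_k\|\nabla Z_k-Y_k\|_2^2\le C4^{-N}\lambda. \tag{5}
$$

*Step 3: one-sided orthogonality.* Fix $j\ge2$. If $c_{k,n}\neq0$ and $c_{k+j,n'}\ne0$, then $\Sigma_{n'}>\Sigma_n$, so $n'\le n-N$. Hence $2^{-n}Z_{k+j}\le2^{1-N}$ on $\{c_{k,n}\ne0\}$.

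For arbitrary signs $\iota_k$, the function $\phi_n=2^{-n}\sum_k\iota_kc_{k,n}Z_{k+j}$ is thus bounded by $2^{1-N}$. The product rule gives
$$
\begin{aligned}
\sum_k\iota_k\mathbb M[m\nabla Z_{k+j}\cdot Y_k]
={}&\sum_n\mathbb M[m\nabla_n\phi_n\cdot\nabla_nh_n]\\
&-\sum_{k,n}\iota_k\mathbb M[2^{-n}Z_{k+j}\,m\nabla_nc_{k,n}\cdot\nabla_nh_n].
\end{aligned}
$$
By (3) and (4), both sums on the right are $O(2^{-N}\lambda)$. Using (5) and choosing the signs, we get
$$
\sum_k|\mathbb M[mY_{k+j}\cdot Y_k]|\le C2^{-N}\lambda. \tag{6}
$$

*Step 4: halving.* For $Y,Y'\in L^2$,
$$
mY\cdot Y+mY'\cdot Y'=m(Y-Y')\cdot Y+mY'\cdot(Y'-Y)+2mY'\cdot Y.
$$
Hence $\|Y\|_2^2+\|Y'\|_2^2\le C\|Y-Y'\|_2^2+C|\mathbb M[mY'\cdot Y]|$. By the parallelogram law, there is $\vartheta=\vartheta(\Lambda)\in(0,1)$ with
$$
\|Y+Y'\|_2^2\le2^{1-\vartheta}(\|Y\|_2^2+\|Y'\|_2^2)+C|\mathbb M[mY'\cdot Y]|. \tag{7}
$$
Split each integer interval $[2Kr,2K(r+1))$, $r\ge0$, into its even and odd elements. For each resulting set $I$, put $Y_I=\sum_{k\in I}Y_k$. Apply (7) to the lower and upper halves of $I$, then to their halves, and so on. This gives
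$$
\|Y_I\|_2^2\le K^{1-\vartheta}\sum_{k\in I}\|Y_k\|_2^2+CK\sum_{k<l,\ k,l\in I}|\mathbb M[mY_l\cdot Y_k]|.
$$
By (5), (6) and $2^N=K^2$, we have $\sum_I\|Y_I\|_2^2\le CK^{1-\vartheta}\lambda$.

If $I$ comes from the $r$-th interval, then $Y_I$ vanishes outside $\{\sum_nt_n\ge Kr\}$. Since $\mathbb M\sum_nt_n\le\lambda$, it follows that $\sum_I\mu(Y_I\ne0)\le2(1+\lambda/K)$. By Cauchy–Schwarz,
$$
\Big\|\sum_n\nabla_nh_n\Big\|_1\le\sum_I\|Y_I\|_1\le CK^{-\vartheta/2}(K+\lambda). \tag{8}
$$

*Step 5: conclusion.* Combine (2) with (8) and sum over the $N\le2K$ residue classes:
$$
\mathfrak M(3\delta)\le C\delta^{-1}K^2+C\delta^{-3}K^{-\vartheta/2}\,\mathfrak M(\delta).
$$
Choose $\delta^{-8/\vartheta}<K\le2\delta^{-8/\vartheta}$ and put $q'=1+16/\vartheta$. Then
$$\mathfrak M(3\delta)\le C\delta^{-q'}+C\delta\,\mathfrak M(\delta).$$
The number $S=\sup_{\delta\le\delta_0}\delta^{q'}\mathfrak M(\delta)$ is finite because $\mathfrak M\le n_*+1$. For a small constant $\delta_0$, the last inequality gives $S\le C+S/2$. Monotonicity of $\mathfrak M$ covers $\delta>\delta_0$. ∎

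From now on, fix
$$p=4(d+3q),\qquad\alpha=2-4/p.$$

## 3. A resolvent estimate

### The product space

Let $\pi$ be the probability measure on $\mathbb R^d$ with density proportional to $e^{-|y|}$. Put $\nu=\mu\otimes\pi$ and $\ell=-s^Ty/|y|$.

A function $u$ on $\Omega\times\mathbb R^d$ has realizations $x\mapsto u(\tau_{x/\varepsilon}\omega,x)$. Let $\nabla_n$ and $\nabla_n^*$ act on realizations as $s^T\partial_x$ and $-\operatorname{div}_x(s\,\cdot)$, in distributions. On regular functions,
$$
\nabla_nu=2^n\nabla u+s^T\partial_yu,\qquad \nabla_n^*F=2^n\nabla^*F-\operatorname{div}_y(sF). \tag{9}
$$
Both operators commute with the translations $T_hu(\omega,y)=u(\omega,y+h)$. Put $\Delta_h=T_h-I$ and
$$
\mathcal E_n(u)=\int(u^2+|\nabla_nu|^2)\,d\nu,\qquad\mathcal H_n=\{u:\mathcal E_n(u)<\infty\}.
$$
Testing $\nabla_n^*F$ with $\phi\in\mathcal H_n$ gives $\int F\cdot(\nabla_n\phi+\ell\phi)\,d\nu$. Relations involving $L^1$ terms are tested with bounded $\phi$, and inequalities with $\phi\ge0$. We use the identities
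$$
\nabla_n^*(uF)=u\nabla_n^*F-F\cdot\nabla_nu,\qquad
\nabla_n\int u\,d\pi=\int(\nabla_nu+\ell u)\,d\pi. \tag{10}
$$
By the second one, weak equations and inequalities on $\Omega$ remain valid on the product.

With $b=2m^Ts^T\partial V$, the operator $\beta-L^{\varepsilon,\omega}$ becomes
$$
\mathcal A_nu=\beta u+\nabla_n^*(m\nabla_nu)+b\cdot\nabla_nu .
$$
Fix $\beta$ so large that, for some $c>0$ and all $(u,\zeta)\in\mathbb R\times\mathbb R^d$,
$$\beta u^2+m\zeta\cdot\zeta+u(b\cdot\zeta+m\zeta\cdot\ell)\ge c(u^2+|\zeta|^2).$$
Lax–Milgram defines $R_n=\mathcal A_n^{-1}$ on the dual of $\mathcal H_n$. Testing with negative parts shows that $R_n$ preserves order.

Under $Q^\varepsilon_{\omega,y}$, put $\omega_t=\tau_{(X_t-y)/\varepsilon}\omega$. For bounded measurable $g$ and $\kappa\ge0$, we have $\nu$-almost everywhere
$$
(\mathcal A_n+\kappa)^{-1}g(\omega,y)=E^\varepsilon_{\omega,y}\int_0^\infty e^{-\beta t-\int_0^t\kappa(\omega_r,X_r)dr}g(\omega_t,X_t)\,dt. \tag{11}
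$$
To see this, fix a realization and first take $\kappa=0$ and $g$ continuous. Add a small multiple of the Laplacian to the generator. The resulting probabilistic resolvents solve their equations and satisfy a uniform energy bound. They converge pointwise, by stability of Lipschitz SDEs. The limit is a finite-energy solution, hence the Lax–Milgram solution. A monotone class argument and the resolvent identity give (11) in general.

### The norm

For scalar or vector $F$, define the $n$-dependent norm
$$
\|F\|_*^2=\sup\Big\{\int|F|^2\phi^\alpha\,d\nu:\ \phi\ge0,\ \mathcal E_n(\phi)\le1\Big\}.
$$
It is monotone in $|F|$ and countably subadditive, and $\|F\|_2\le\|F\|_*\le\|F\|_p$. The translations $T_h$ with $|h|\le1$ are uniformly bounded for it. By homogeneity,
$$
\int|F|^2\phi^\alpha\,d\nu\le\|F\|_*^2\,\mathcal E_n(\phi)^{1-2/p}. \tag{12}
$$
Call $F$ *form-bounded* if $\int|F|^2\phi^2d\nu\le C\mathcal E_n(\phi)$ for all $\phi$. In that case Hölder's inequality gives $\|uF\|_*^p\le C\int|F|^2|u|^pd\nu$. In particular,
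$$
\|F\|_*^p\le C\|F\|_2^2,\qquad\|uF\|_*^p\le C\mathcal E_n(|u|^{p/2}). \tag{13}
$$

**Lemma 4.** *Let $(\mathcal A_n+\kappa)u=G+\nabla_n^*F$, with $\kappa\ge0$ bounded. Then, with $C$ independent of $\kappa$,*
$$
\mathcal E_n(|u|^{p/2})^{1/p}+\|\nabla_nu\|_*\le C(\|F\|_*+\|G\|_*).
$$

*Proof.* Normalize $\|F\|_*+\|G\|_*=1$. Testing with $uW$, where $W\ge0$, gives
$$
c\int W(u^2+|\nabla_nu|^2)+\int u\,m\nabla_nu\cdot\nabla_nW
\le C\int W(|F|^2+G^2)+\int uF\cdot\nabla_nW .
$$
First take $W=(|u|\wedge k)^{p-2}$. The second integral is nonnegative, and $|u\nabla_nW|\le pW|\nabla_nu|$. By Young's inequality and (12), the first integral $I$ satisfies
$$I\le C\mathcal E_n((|u|\wedge k)^{p/2})^{1-2/p}\le CI^{1-2/p}.$$
Letting $k\to\infty$ gives $\mathcal E_n(|u|^{p/2})\le C$.

Next let $\phi\ge0$ with $\mathcal E_n(\phi)\le1$. Put $\psi=\phi\vee|u|^{p/2}$, so that $\mathcal E_n(\psi)\le C$, and take $W=(\psi\wedge k)^\alpha$. Since $|u|\le\psi^{2/p}$, we have $|u\nabla_nW|\le2W^{1/2}|\nabla_n\psi|$. Thus
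$$\int W|\nabla_nu|^2\le C\int\psi^\alpha(|F|^2+G^2)+C\mathcal E_n(\psi)\le C.$$
Let $k\to\infty$ and take the supremum over $\phi$. ∎

## 4. Thin sets

We need three definitions.

- A sequence $(F_n)$ is **negligible** if $\sum_n[F_n]^p<\infty$, where
$$[F]=\|F\|_*+\sup_{0<|h|\le1}|h|^{-1/2}\|\Delta_hF\|_*$$
and the $n$-th norm is used for $F_n$.
- Sets $B_n\subset\Omega$ are **thin** if there are $\psi_n\in\mathbb H$ with $\psi_n\ge1_{B_n}$, $\psi_n\to0$ almost surely, and $\sum_n\|\nabla_n\psi_n\|_2^2<\infty$.
- We write $u_n\Rightarrow0$ if, for all $\rho,\delta>0$, the sets $\{\omega:\operatorname{ess\,sup}_{|y|<\rho}|u_n(\omega,y)|>\delta\}$ are thin.

Negligibility is preserved by sums and by bounded multipliers that are uniformly Lipschitz in $y$. For functions of $\omega$ alone, $[F]=\|F\|_*$. The relation $\Rightarrow0$ is preserved by sums. It also holds for $u_n$ if, for every $\eta>0$, $|u_n|\le\eta+|u_n^\eta|$ with $u_n^\eta\Rightarrow0$.

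Since $p>4d$, the Sobolev embedding of order $\frac12-\frac dp$ gives
$$
\operatorname*{ess\,sup}_{|y|<\rho}|u|^p\le C_\rho\,\mathcal N(u)^2,\qquad
\mathcal N(u)^2=\int|u|^pd\pi+\int_{|h|<1}\int\frac{|\Delta_hu|^p}{|h|^{p/2}}\,d\pi\,dh. \tag{14}
$$

**Lemma 5.** *If $F_n$ and $G_n$ are negligible, then $R_n(G_n+\nabla_n^*F_n)\Rightarrow0$.*

*Proof.* Call this function $u_n$, and put $\lambda_n=[F_n]^p+[G_n]^p$. We have
$$
\mathcal A_n\Delta_hu_n=\Delta_hG_n-\Delta_hb\cdot T_h\nabla_nu_n+\nabla_n^*(\Delta_hF_n-\Delta_hm\,T_h\nabla_nu_n). \tag{15}
$$
Two applications of Lemma 4 give
$$\mathcal E_n(|u_n|^{p/2})\le C\lambda_n,\qquad\mathcal E_n(|\Delta_hu_n|^{p/2})\le C|h|^{p/2}\lambda_n.$$
Differentiate $\mathcal N(u_n)^2$ using (10) and apply Cauchy–Schwarz. This yields $\mathcal E_n(\mathcal N(u_n))\le C\lambda_n$, which is summable. In particular $\mathcal N(u_n)\to0$ almost surely. By (14), a constant multiple of $\mathcal N(u_n)$ serves as $\psi_n$. ∎

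**Lemma 6.** *Let $B_n$ be thin, and suppose that $\{z:\tau_z\omega\in B_n\}$ is open for all $n$ and $\omega$. Then almost surely, for all $\rho$ and $T$,*
$$
\sup_{|y|<\rho}Q^{2^{-n}}_{\omega,y}(\omega_t\in B_n\text{ for some }t\le T)\to0 .
$$

*Proof.* Denote the probability by $\mathfrak p_n(\omega,y)$. We may assume $1_{B_n}\le\psi_n\le1$. Put $\lambda_n=\|\nabla_n\psi_n\|_2^2$ and $\kappa=k1_{B_n}$, and solve
$$(\mathcal A_n+\kappa)u=(\beta+\kappa)\psi_n.$$
By (11), $0\le u\le1$. All constants below are independent of $k$.

The difference $v=u-\psi_n$ solves
$$(\mathcal A_n+\kappa)v=-\nabla_n^*(m\nabla_n\psi_n)-b\cdot\nabla_n\psi_n.$$
Hence $\|v\|_p^p+\|\nabla_nu\|_2^2\le C\lambda_n$.

Test the equation for $u$ with $(u-1)\phi^2$. The term containing $\kappa$ is $\int\kappa(u-1)^2\phi^2\ge0$, so $\nabla_nu$ is form-bounded. By (13), $\|\nabla_nu\|_*^p\le C\lambda_n$.

Neither $\kappa$ nor $\psi_n$ depends on $y$. So $\Delta_hv=\Delta_hu$, and (15) holds with $\mathcal A_n+\kappa$ on the left and with $\Delta_hF_n=\Delta_hG_n=0$. Lemma 4 gives $\|\Delta_hv\|_p^p\le C|h|^p\lambda_n$. Thus $\mathbb M\,\mathcal N(v)^2\le C\lambda_n$.

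By (11),
$$u\ge e^{-\beta T}E^\varepsilon_{\omega,y}\Big[1-\exp\Big(-k\int_0^T1_{B_n}(\omega_t)dt\Big)\Big].$$
A continuous path that hits an open set spends positive time there. So the right side increases to $e^{-\beta T}\mathfrak p_n$ as $k\to\infty$. Also $\mathfrak p_n$ is lower semicontinuous in $y$, since the law of $X-y$ is continuous in $y$ and the hitting event is open. Its essential supremum over an open ball is therefore its supremum. By (14) and monotone convergence,
$$
\mathbb M\sup_{|y|<\rho}(e^{-\beta T}\mathfrak p_n-\psi_n)_+^p\le C_\rho\lambda_n .
$$
The right side is summable, and $\psi_n\to0$ almost surely. ∎

## 5. Estimates with the slow variable frozen

In this section $y$ is fixed in the coefficient $m=m(\cdot,y)$ of the corrector equation. The operator $R_n$ keeps its meaning from Section 3. The first lemma is stated for systems so that it can be applied to difference quotients later.

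**Lemma 7.** *Let a vector $\mathbf w$ of elements of $\mathbb H$ solve*
$$
\mathbf w+\nabla_n^*\mathcal F=\theta_0,\qquad\mathcal F=m\nabla_n\mathbf w+E\nabla_n\mathbf w+\theta .
$$
*Here $m$ acts on each component, $E(\omega)$ has operator norm at most $1/(8p\Lambda)$, and $\theta,\theta_0$ are bounded. Put $r=|\mathbf w|$ and $\lambda=\mathbb M(r\wedge1)^q$. Then*
$$
\mathcal E_n(r^{p/2})+\big\|r(1+|\nabla_n\mathbf w|)\big\|_*^p\le C\lambda, \tag{16}
$$
*and there is a field $J$ on $\Omega$ with*
$$
|\nabla_n\mathbf w|^2\le C+\nabla_n^*J,\qquad\|J\|_*^p\le C\lambda. \tag{17}
$$
*The constants may depend on the bounds for $\theta$ and $\theta_0$.*

*Proof.* Let $r_k=r\wedge k$ and $t\in\{p,2p\}$. Test with $\mathbf wr_k^{t-2}$. In the term containing $m$, differentiating the weight contributes a nonnegative multiple of $m\nabla_nr\cdot\nabla_nr$. Also
$$|\nabla_n(\mathbf wr_k^{t-2})|\le(t-1)r_k^{t-2}|\nabla_n\mathbf w|,$$
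so the term containing $E$ can be absorbed. Since $t-2\ge q$, we obtain
$$
\mathbb M[(r^2+|\nabla_n\mathbf w|^2)r_k^{t-2}]\le C\,\mathbb Mr_k^{t-2}\le\tfrac12\mathbb M[r^2r_k^{t-2}]+C\lambda .
$$
Hence $\mathcal E_n(r^{p/2})+\mathcal E_n(r^p)\le C\lambda$. In particular $\|r\|_*^p\le C\lambda$.

Now let $\phi\ge0$ with $\mathcal E_n(\phi)\le\lambda$, and put $\psi=\phi\vee r^p$. Test on the product space with $\mathbf wW$, where $W=r_k^2(\psi\wedge k^p)^\alpha$. Differentiating $\mathbf wr_k^2$ is handled as before. Since $r^2\le\psi^{2/p}$, the terms containing $\nabla_n\psi$ or $\ell$ are bounded by
$$C(1+|\nabla_n\mathbf w|)W^{1/2}(|\nabla_n\psi|+\psi).$$
Thus
$$
\int W|\nabla_n\mathbf w|^2\le C\int W+C\mathcal E_n(\psi)\le C\|r\|_p^2\|\psi\|_2^\alpha+C\lambda\le C\lambda .
$$
Letting $k\to\infty$ gives $\int r^2|\nabla_n\mathbf w|^2\phi^\alpha\le C\lambda$. By homogeneity in $\phi$, this proves (16).

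Finally, (10) gives
$$\mathcal F\cdot\nabla_n\mathbf w=\theta_0\cdot\mathbf w-r^2-\nabla_n^*\sum_i\mathbf w_i\mathcal F_i.$$
So (17) holds with $J=-C\sum_i\mathbf w_i\mathcal F_i$. ∎

For $g_n\in L^1(\mu)$ and $c\in\mathbb R$, write $g_n\preceq c$ if, for every $c'>c$, there is an inequality on $\Omega$ of the form
$$
g_n\le c'+\psi_n+G_n+\nabla_n^*J_n. \tag{18}
$$
Here we require that $0\le\psi_n\to0$ almost surely, that $\sum_n\|\nabla_n\psi_n\|_2^2<\infty$, and that $\nabla_n\psi_n$, $G_n$, $J_n$ are negligible. These relations can be added and multiplied by positive constants. They persist when $g_n$ is decreased.

**Lemma 8.** *Let $0\le\Gamma\in L^1(\mu)$. There are $\chi_n\in\mathbb H$ with $0\le\chi_n\le1$ such that $\Gamma^{1/2}\chi_n$ is form-bounded and*
$$
1-\chi_n\preceq\mathbb M\Gamma,\qquad\Gamma\chi_n^2+|\nabla_n\chi_n|^2\preceq\mathbb M\Gamma .
$$
*Moreover, $g\preceq\mathbb Mg$ for every fixed $g\in L^\infty(\mu)$.*

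*Proof.* The form $\mathbb M|\nabla u|^2$ is a Dirichlet form on $L^2((1+\Gamma)\mu)$. Let $S_\Gamma\ge0$ be its operator. By (A3), the kernel of $S_\Gamma$ consists of the constants. Put $\chi_n=(1+4^nS_\Gamma)^{-1}(1+\Gamma)^{-1}$. Then $0\le\chi_n\le1$ and
$$(1+\Gamma)\chi_n+\nabla_n^*\nabla_n\chi_n=1.$$
The pointwise ergodic theorem for Markov semigroups [DS, VIII.7], in its Abel form, gives $\chi_n\to\chi_\infty=(1+\mathbb M\Gamma)^{-1}$ almost surely. Since $\sup_{t\ge0}\sum_n4^nt(1+4^nt)^{-2}<\infty$, the spectral theorem gives $\sum_n\|\nabla_n\chi_n\|_2^2<\infty$. By (10),
$$
\Gamma\chi_n^2+|\nabla_n\chi_n|^2=\chi_n(1-\chi_n)-\nabla_n^*(\chi_n\nabla_n\chi_n). \tag{19}
$$
Testing (19) with $\phi^2$ shows that $\Gamma^{1/2}\chi_n$ and $\nabla_n\chi_n$ are form-bounded. So $\nabla_n\chi_n$ is negligible, by (13).

The first relation follows from $1-\chi_n\le\mathbb M\Gamma+|\chi_n-\chi_\infty|$. The second then follows from (19).

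For the last assertion, add a constant so that $g\ge0$, and take $\Gamma=tg$. Then
$$g\le g\chi_n^2+2\|g\|_\infty(1-\chi_n)\preceq(1+2t\|g\|_\infty)\mathbb Mg.$$
Let $t\to0$. ∎

**Proposition 9.** *Let $g_n$ be an entry of $\Phi_n(\cdot,y)-\bar m(y)$, regarded as a function of $\omega$ alone. Then $R_n(\varphi g_n)\Rightarrow0$ for every $\varphi\in C_b^2(\mathbb R^d)$.*

*Proof.* We first prove that $\pm g_n\preceq0$. Fix $i$ and write $w_n=w_n^i$, $\xi=\xi_i$. Given $0<\eta<1$, choose $\phi\in\mathcal C$ such that $\Gamma=|\nabla\phi-\xi|^2$ has mean at most $\eta^2$. Let $\chi_n$ be given by Lemma 8, and put $v_n=w_n-2^{-n}\phi$.

Lemma 7 applies to $w_n$. It also applies to $v_n$, with $\theta=m(s^Te_i+\nabla\phi)$ and $\theta_0=-2^{-n}\phi$. By Proposition 3, (16) and (13), the sequences
$$
w_n,\qquad v_n\nabla_nv_n,\qquad v_n\Gamma^{1/2}\chi_n \tag{20}
$$
are negligible. By (17) for $w_n$ and Lemma 8 for $|\nabla\phi|^2$,
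$$|\nabla_nv_n|^2\le2|\nabla_nw_n|^2+2|\nabla\phi|^2\preceq C,$$
with $C$ independent of $\eta$.

The field $\mathcal F_n=m(\nabla_nw_n-\xi)$ satisfies $\nabla_n^*\mathcal F_n=-w_n$ and $|\mathcal F_n-m\nabla_nv_n|\le C\Gamma^{1/2}$. Let $\hat v_n$ be $v_n$ truncated to $[-1,1]$. By (10),
$$
\chi_n^21_{\{|v_n|<1\}}\mathcal F_n\cdot\nabla_nv_n
=-\chi_n^2\hat v_nw_n-2\chi_n\hat v_n\mathcal F_n\cdot\nabla_n\chi_n-\nabla_n^*(\chi_n^2\hat v_n\mathcal F_n).
$$
By (20), both $\chi_n^2\hat v_nw_n$ and $\chi_n^2\hat v_n\mathcal F_n$ are negligible. The middle term is at most
$$C\big(\eta|\nabla_nv_n|^2+\eta^{-1}|\nabla_n\chi_n|^2+\Gamma\chi_n^2\big)\preceq C\eta.$$
Since $\mathcal F_n\cdot\nabla_nv_n\ge c|\nabla_nv_n|^2-C\Gamma$, we conclude that $\chi_n^21_{\{|v_n|<1\}}|\nabla_nv_n|^2\preceq C\eta$. Now
$$
|\nabla_nv_n|\le\chi_n1_{\{|v_n|<1\}}|\nabla_nv_n|+(1-\chi_n)|\nabla_nv_n|+|v_n\nabla_nv_n|.
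$$
Apply $t\le\eta^{1/2}+\eta^{-1/2}t^2$ to the first term. Bound the second by $\eta|\nabla_nv_n|^2+\eta^{-1}(1-\chi_n)$. The third is negligible. Hence $|\nabla_nv_n|\preceq C\eta^{1/2}$.

Finally,
$$(\Phi_n-\bar m)e_i=s\,m\nabla_nv_n+\big(s\,m(s^Te_i+\nabla\phi)-\bar me_i\big).$$
The last bracket is a fixed bounded function with mean $O(\eta)$. Lemma 8 gives $\pm g_n\preceq C\eta^{1/2}$ for every $\eta$, so $\pm g_n\preceq0$.

By linearity we may assume $0\le\varphi\le1$. Multiplying (18) by $\varphi$ gives, for each sign and each $c'>0$,
$$
\pm\varphi g_n\le c'+\psi_n+(\varphi G_n+J_n\cdot s^T\partial\varphi)+\nabla_n^*(\varphi J_n).
$$
Apply $R_n$. The constant contributes $c'/\beta$, and Lemma 5 handles the last two terms. For the remaining term, $\psi_n\Rightarrow0$ by definition, so Lemma 5 gives
$$
\beta R_n\psi_n=\psi_n-R_n\big(\nabla_n^*(m\nabla_n\psi_n)+b\cdot\nabla_n\psi_n\big)\Rightarrow0 .
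$$
Since $c'$ is arbitrary, the proposition follows. ∎

## 6. Convergence of resolvents

**Proposition 10.** *For $f\in C_c^\infty(\mathbb R^d)$, we have $R_n(\beta f-\bar Lf)-f\Rightarrow0$.*

*Proof.* *Step 1: interpolation in the slow variable.* Let $D_j^\gamma$ be the forward difference quotient with multi-index $\gamma$ and mesh $2^{-j}$. For $z\in2^{-j}\mathbb Z^d$, let $\mathcal P_{j,z}u$ be the polynomial of degree at most two whose difference quotients at $z$ agree with those of $u$ up to order two. Choose $\zeta_0\in C_c^\infty$ whose integer translates sum to one, and set
$$S_ju(y)=\sum_z\zeta_0(2^j(y-z))\,\mathcal P_{j,z}u(y).$$
The operator $S_j$ reproduces quadratic polynomials. So $S_ju\to u$ in $C^2_{\rm loc}$ for Banach-valued $u\in C^{2,1}$.

Let $\zeta\in C_c^\infty$ take values in $[0,1]$ and equal one on a sufficiently large ball. Put $\zeta_{j,z}(y)=\zeta(2^j(y-z))$. For $k\le2$ and any $u$,
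$$
|\partial^k(S_j-S_{j-1})u|\le C2^{-(3-k)j}\sum_z\zeta_{j,z}\max_{|\gamma|=3}|D_j^\gamma u(z)|. \tag{21}
$$
Indeed, near any point, $(S_j-S_{j-1})u$ depends linearly on the values of $u$ on a grid cube with a bounded number of points. It vanishes if all third differences in that cube vanish, because the values then come from a quadratic polynomial. Finite dimensionality and scaling give (21).

Fix a closed ball $\mathcal B$ containing $\operatorname{supp}f$ in its interior. Below, $z$ ranges over the $O(2^{jd})$ grid points for which $\zeta_{j,z}$ does not vanish identically on $\mathcal B$.

*Step 2: difference quotients of the corrector.* For a small constant $\kappa>0$, set
$$\mathbf w_n^{j,z}=\big(\kappa^{|\gamma|}D_j^\gamma w_n(\cdot,z)\big)_{|\gamma|\le3}.$$
Apply $D_j^\gamma$ to (1), using the discrete Leibniz rule
$$
D_j^\gamma(mu)(z)=\sum_{\gamma'\le\gamma}\binom\gamma{\gamma'}(D_j^{\gamma-\gamma'}m)(z+2^{-j}\gamma')\,D_j^{\gamma'}u(z).
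$$
By (A2), $\mathbf w_n^{j,z}$ solves a system as in Lemma 7. Its leading coefficient is $m(\cdot,z)$, its data are uniformly bounded, and $|E|\le C(\kappa+2^{-j})$. Fix $\kappa$ and $j_0$ so that Lemma 7 applies for $j\ge j_0$.

Let $\lambda_n^{j,z}$ and $J_n^{j,z}$ be the quantities in that lemma. The entries of $\mathbf w_n^{j,z}$ are combinations of boundedly many values of $w_n$, with coefficients $O(2^{3j})$. So Proposition 3 gives
$$
\sum_{n,z}\lambda_n^{j,z}\le C2^{j(d+3q)}=C2^{jp/4}. \tag{22}
$$
Define
$$N_n^2=\sum_{j\ge j_0}2^{-jp/2}\sum_z|\mathbf w_n^{j,z}|^p.$$
By (16), (22) and Cauchy–Schwarz, $\sum_n\mathcal E_n(N_n)<\infty$. Expand $w_n=S_{j_0}w_n+\sum_{j>j_0}(S_j-S_{j-1})w_n$. By (21), this gives a version of $w_n$ with
$$
\|w_n(\omega,\cdot)\|_{C^2(\mathcal B)}\le C\sum_{j\ge j_0}2^{-j}\max_z|\mathbf w_n^{j,z}|\le CN_n^{2/p}.
$$
Put $W_n=w_n\cdot\partial f$. It follows that
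$$
W_n\Rightarrow0,\qquad\text{and}\qquad W_n,\ \partial_yW_n\ \text{ are negligible.} \tag{23}
$$

*Step 3: the two-scale expansion.* Put $\Psi_n=\Phi_n-\bar m$ and
$$\mathcal D\Psi=\operatorname{div}_y(\Psi\,\partial f)-2\partial V\cdot\Psi\,\partial f .$$
Formulas (9) apply to $W_n$ and to the flux, by approximation with $S_j$. Together with (1), they give
$$
\begin{aligned}
\mathcal A_n(f+W_n)={}&\beta f-\bar Lf-\mathcal D\Psi_n\\
&+(\beta-1)W_n+b\cdot s^T\partial_yW_n+\nabla_n^*(ms^T\partial_yW_n).
\end{aligned}
$$
By (23) and Lemma 5, it remains to prove that $R_n\mathcal D\Psi_n\Rightarrow0$.

*Step 4: the flux term.* Fix $l\ge j_0$. The function $\mathcal DS_l\Psi_n$ is a finite sum of terms covered by Proposition 9. Hence $R_n\mathcal DS_l\Psi_n\Rightarrow0$.

For $j>l$, the Leibniz rule gives $|D_j^\gamma\Psi_n(z)|\le C(1+|\nabla_n\mathbf w_n^{j,z}|)$ when $|\gamma|=3$. Use (21), then $t\le2^j+2^{-j}t^2$, and then (17):
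$$
\begin{aligned}
|\mathcal D(S_j-S_{j-1})\Psi_n|
&\le C4^{-j}\sum_z\zeta_{j,z}(1+|\nabla_n\mathbf w_n^{j,z}|)\\
&\le C2^{-j}+C'8^{-j}(G_n^j+\nabla_n^*F_n^j),
\end{aligned} \tag{24}
$$
where
$$F_n^j=\sum_z\zeta_{j,z}J_n^{j,z},\qquad G_n^j=\sum_zJ_n^{j,z}\cdot s^T\partial\zeta_{j,z}.$$

To estimate these sums, suppose that $|u_z|\le1$ and that $u_z$ is supported in $\{|y-z|\le C2^{-j}\}$. Choose cutoffs $\tilde\zeta_z(y)$ equal to one on these balls, with bounded overlap and gradients $O(2^j)$. Then $\sum_z\mathcal E_n(\tilde\zeta_z\phi)\le C4^j\mathcal E_n(\phi)$. By (12) and Hölder's inequality,
$$
\int\Big|\sum_zu_zJ_z\Big|^2\phi^\alpha
\le C\sum_z\int|J_z|^2(\tilde\zeta_z\phi)^\alpha
\le C4^j\Big(\sum_z\|J_z\|_*^p\Big)^{2/p}\mathcal E_n(\phi)^{1-2/p}.
$$
Thus $\|\sum_zu_zJ_z\|_*\le C2^j(\sum_z\|J_z\|_*^p)^{1/p}$.

The derivative in $G_n^j$ costs a further factor $2^j$. Since $J_n^{j,z}$ and $s$ do not depend on $y$, applying $\Delta_h$ multiplies these bounds by at most $C\min(1,2^j|h|)$. Therefore (17) and (22) give
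$$
\Big(\sum_n[F_n^j]^p+[G_n^j]^p\Big)^{1/p}\le C2^{5j/2}2^{j/4}.
$$
After multiplication by $8^{-j}$, this is summable in $j$. Summing (24) over $j>l$ yields
$$|\mathcal D(\Psi_n-S_l\Psi_n)|\le C2^{-l}+G_n+\nabla_n^*F_n$$
with $F_n$ and $G_n$ negligible. Apply the order-preserving operator $R_n$ and Lemma 5. Since $l$ is arbitrary, $R_n\mathcal D\Psi_n\Rightarrow0$. ∎

## 7. Proofs of the main results

### Theorem 1 along dyadic scales

For $f\in C_c^\infty$, let $U_n$ be the version of $R_n(\beta f-\bar Lf)$ given by (11). It is bounded uniformly in $n$, and $U_n(\tau_z\omega,y)$ is continuous in $(z,y)$. By the Markov property,
$$
U_n(\omega_t,X_t)-\int_0^t\big(\bar Lf+\beta(U_n-f)\big)(\omega_r,X_r)\,dr \tag{25}
$$
is a martingale under every $Q^{2^{-n}}_{\omega,y}$.

By Proposition 10, the sets $\{\omega:\sup_{|y|<\rho}|U_n-f|>\delta\}$ are thin. By continuity they satisfy the openness condition of Lemma 6. Fix $\omega$ for which the conclusion of that lemma holds for all rational $\rho,\delta$ and all $f$ in a countable $C^2$-dense subset of $C_c^\infty$. Include in this subset, for each integer $k\ge1$, a function $0\le f_k\le1$ that equals one on $\{|y|\le k/2\}$, vanishes on $\{|y|\ge k\}$, and satisfies $|\bar Lf_k|\le C/k$.

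Let $y_n\to y$ and $Q_n=Q^{2^{-n}}_{\omega,y_n}$. Let $T_k$ be the exit time from the ball of radius $k$. For each chosen $f$,
$$
\sup_{t\le T\wedge T_k}|U_n(\omega_t,X_t)-f(X_t)|\to0 \tag{26}
$$
in $Q_n$-probability, and hence in mean. Optional stopping in (25) with $f=f_k$ gives
$$\limsup_nQ_n(T_k\le T)\le CT/k\qquad(k>2|y|).$$
So compact containment holds, and (26) holds without stopping.

Thus $f(X_t)$ is approximated, uniformly in $t\le T$ and in mean, by a martingale plus the integral of a uniformly bounded process. Together with compact containment, this implies tightness [EK, Theorems 3.9.1 and 3.9.4, Remark 3.9.5]. As the paths are continuous, tightness holds in $C([0,\infty);\mathbb R^d)$.

Passing to the limit in (25), every limit point solves the martingale problem for $\bar L$ from $y$. Hence $Q_n\to\bar P_y$. The convergent sequence $y_n$ was arbitrary and $\bar P_y$ is continuous in $y$, so the convergence is locally uniform.

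### Theorem 1 along all scales

Write $\varepsilon=r2^{-n}$ with $r\in[1,2]$. We make $r$ an extra slow coordinate in which the process does not move.

For an integer $k$, choose $\Theta\in C_c^\infty(\mathbb R^{d+1};\mathbb R^d)$ with $\Theta(y,r)=ry$ near $\{|y|\le k\}\times[1,2]$. Let the last coordinate of $\mathbb R^{d+1}$ act trivially on $\Omega$, and take the coefficients
$$
\sigma(\omega,\Theta)\oplus0,\qquad H(\omega,\Theta)\oplus0,\qquad s\oplus0,\qquad m(\omega,\Theta)\oplus1,\qquad V\circ\Theta .
$$
They satisfy (A1)–(A3), and the homogenized matrix is $\bar m(\Theta)\oplus0$. Almost surely, the dyadic result holds for all these countably many models.

Start this process at $(x/r,r)$, at scale $2^{-n}$, initially seeing $\omega$. Let $Y$ denote its first $d$ coordinates. Comparing generators shows that $rY_{t/r^2}$ has law $Q^{r2^{-n}}_{\omega,x}$ up to its exit from the ball of radius $k$. The same rescaling of the homogenized process has law $\bar P_x$ up to that exit.

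The dyadic convergence is uniform in $|x|\le\rho$ and $r\in[1,2]$. Also $\sup_{|x|\le\rho}\bar P_x(T_k\le T)\to0$ as $k\to\infty$, and $\{T_k\le T\}$ is closed in path space. Letting first $n\to\infty$ and then $k\to\infty$ proves Theorem 1. ∎

### Corollary 2

Part 1 is the case $x=0$ of Theorem 1. Part 2 follows from $P_x^{\varepsilon,\omega}=Q^\varepsilon_{\tau_{x/\varepsilon}\omega,x}$, the invariance of $\mu$, and dominated convergence.

For part 3, put
$$D_\eta(\omega)=\sup_{\varepsilon\le\eta,\ |x|\le\rho}\operatorname{dist}(Q^\varepsilon_{\omega,x},\bar P_x).$$
This is measurable, by continuity in $(\varepsilon,x)$. The action is ergodic by (A3). So Wiener's ergodic theorem gives, almost surely,
$$
\limsup_{\varepsilon\to0}\int_{|x|\le\rho}\operatorname{dist}(P_x^{\varepsilon,\omega},\bar P_x)\,dx
\le\lim_{\varepsilon\to0}\int_{|x|\le\rho}D_\eta(\tau_{x/\varepsilon}\omega)\,dx
=C_\rho\,\mathbb MD_\eta .
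$$
By Theorem 1, the right side tends to zero as $\eta\to0$. Thus, almost surely, the bounded function $x\mapsto\operatorname{dist}(P_x^{\varepsilon,\omega},\bar P_x)$ tends to zero locally in measure. Its integral against any probability density therefore tends to zero. ∎
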